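\documentclass[leqno]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\nul}{\textsc{null}}
\newcommand{\mydef}[1]{\mathop{\rm def}\nolimits ( #1 )}
\newcommand{\assign}{\Leftarrow}

\newtheorem{myclaim}{Claim}
\newtheorem{mydefinition}{Definition}

\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\renewenvironment{proof}{\par\noindent{\bf Proof. }}%
{\unskip\nobreak\enskip$\square$\par\bigskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1. }}%
{\unskip\nobreak\enskip$\square$\par\bigskip}

\begin{document}

\title{A Simpler Algorithm for the \\ Maximum Even Factor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
    An \emph{even factor} of a digraph is the arc set of a family of node-disjoint paths
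    and even cycles. Babenko proved that a largest even factor of an \emph{odd-cycle symmetric}
    digraph with $n$ nodes can be found in $O(n^3 \log n)$ time. After contracting an odd cycle,
    his algorithm rebuilds its alternating forest by a recursive search in a sparse subgraph.

    We give a short self-contained proof of the same bound in which the forest is never rebuilt.
    Nodes are ordered by the last time they were exposed, and a parity argument shows that
    the one subtree that a contraction may cut off can be reattached by a single arc.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Even factors originate in the work of Cunningham and Geelen, who extended non-bipartite matchings
first to \emph{path matchings}~\cite{CG-97} and then to packings of paths and even cycles
in digraphs~\cite{CG-01}. Maximizing the number of arcs in such a packing is NP-hard in general~\cite{cun-02}.
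Much of matching theory survives, however, when every odd cycle of the digraph can also be traversed backwards.
Such digraphs are called \emph{odd-cycle symmetric}; for min-max formulas see~\cite{CG-01,PS-04,pap-05}.

Pap~\cite{pap-05,pap-07} solved the problem for this class combinatorially in $O(n^4)$ time,
where $n$ is the number of nodes. Babenko~\cite{bab-10,bab-12} improved the bound as follows.

\begin{theorem}
\label{th:main}
    A maximum even factor in an odd-cycle symmetric digraph can be found
    by a deterministic combinatorial algorithm in $O(n^3 \log n)$ time.
\end{theorem}

Takazawa~\cite{tak-17} later placed Pap's method in a broader framework, whose general time bound
gives $O(n^4)$ for even factors. For path matchings, Harvey~\cite{har-06} obtained a faster algorithm
that is algebraic and randomized. We know of no earlier proof of Theorem~\ref{th:main} besides Babenko's.

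The obstacle is the following. Pap's algorithm applies an augmenting path step by step
and, if an odd cycle is about to close, contracts that cycle. The contraction may delete an arc
of the alternating forest, so the search starts anew, and this can happen a linear number of times
per augmentation. Babenko keeps the forest \emph{feasible}, meaning that each of its even paths from a root
can be applied without creating an odd cycle. After a contraction, his \emph{sparse recovery} procedure
computes a new feasible forest by running the algorithm recursively on a subgraph with $O(n)$ arcs.
Some arcs are then queued for a second scan. That the others need none is proved
by comparing maximum even factors in auxiliary digraphs along the chain of contractions.

In this paper we prove Theorem~\ref{th:main} without any recovery. We do not ask the forest to be feasible.
Instead, a node enters the forest only when it actually becomes \emph{exposed}, that is,
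has no leaving arc in the current even factor. Every node has been exposed less recently than its parent.
Suppose that an odd set $Z$ is contracted and the even factor enters $Z$ from a node $w$ of the forest.
Then $w$ may lose its parent, and its new parent must have an arc into~$Z$.
But when $w$ was last exposed, parity forced the even factor to enter $Z$ from some other node.
That node has since lost its arc, so it was exposed after $w$ and can serve as the parent.

The contraction step and Lemma~\ref{lm:lift} are due to Pap. Lemma~\ref{lm:maximum} is the
easy direction of the min-max formula~\cite{PS-04,pap-05}. The plan of preserving the reached nodes across
contractions and the use of balanced trees to detect odd cycles are Babenko's.
Moving an exposed node by single exchanges is familiar from auction algorithms~\cite{ber-88},
and our forest resembles the last-exit tree of a walk~\cite{AT-89}.
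The new ingredient is the parity argument above (Lemma~\ref{lm:recent}).
The only result used without proof is a textbook fact about balanced trees,
stated in Appendix~\ref{sec:checks}.

\section{Preliminaries}
\label{sec:prelim}

A digraph $G$ has node set $VG$ and arc set $AG$. Loops and extra copies of an arc are useless
for our problem, so we assume there are none. If $(u,v) \in AG$ then $u$ is an \emph{in-neighbor} of~$v$;
this arc is \emph{symmetric} if also $(v,u) \in AG$. Paths and cycles are directed and simple,
and their parity is that of their number of arcs. A single node is an even path.
Thus $G$ is odd-cycle symmetric when every arc lying on an odd cycle is symmetric.

A set $M \subseteq AG$ is an \emph{even factor} if each component of $(VG,M)$ is a path or an even cycle.
A node is \emph{exposed} if no arc of $M$ leaves it. The number of exposed nodes is the \emph{deficiency}
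$\mydef{G,M} := \abs{VG} - \abs{M}$, which we wish to minimize.
If $(w,v) \in M$, we call $w$ the \emph{holder} of $v$ and write $h(v) := w$.
If $v$ has no holder, $h(v) := \nul$.

\begin{myclaim}
\label{cl:odd}
    If $Z \subseteq VG$ has odd size then an even factor has at most $\abs{Z} - 1$ arcs with both ends in~$Z$.
\end{myclaim}
Indeed, $\abs{Z}$ such arcs would partition $Z$ into cycles, one of which would be odd.

\emph{Contracting} an odd cycle $C$ replaces its nodes by one new \emph{complex} node,
deletes loops, and merges parallel arcs; the result is $G/C$.
After a series of such contractions each old node has an \emph{image} in the resulting digraph.
Each node of that digraph has a \emph{pre-image}, which is a set of old nodes of odd size.

\section{Pap's Reduction}
\label{sec:pap}

We break Pap's augmentation into elementary steps. Let $M$ be an even factor in an odd-cycle symmetric
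digraph~$G$. Let $(u,v)$ be an arc whose tail $u$ is exposed, and let $Q$ be the component of $M$ ending in~$u$.
To \emph{push} $(u,v)$ is to perform the first of the following operations that applies.

\begin{itemize}
    \item \emph{Contraction}: $v$ lies on $Q$ at an even distance from~$u$.
    The part of $Q$ from $v$ to $u$ and the arc $(u,v)$ form an odd cycle~$C$.
    Replace $G$ by $G/C$ and replace this part of $Q$ by the complex node~$z$.
    Then $z$ is exposed, $h(z)$ is the former $h(v)$, and the nodes outside $C$ keep their holders.

    \item \emph{Exchange}: $v$ has a holder $w$. Replace $(w,v)$ by $(u,v)$ in~$M$.
    Now $w$ is exposed in place of~$u$.

    \item \emph{Breakthrough}: $v$ has no holder. Add $(u,v)$ to~$M$.
\end{itemize}

The result is always an even factor: in the last two cases a new cycle can only consist of $(u,v)$
and an odd part of~$Q$. A breakthrough lowers the deficiency by one, and the other operations preserve it.
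Contractions are justified by the next statement.

\begin{lemma}[Pap~\cite{pap-05}]
\label{lm:lift}
    Let $C$ be an odd cycle in an odd-cycle symmetric digraph~$G$. Then $G/C$ is odd-cycle symmetric,
    and every even factor in $G/C$ lifts to an even factor in $G$ of the same deficiency.
\end{lemma}
\begin{proof}
    Since $C$ is odd and its arcs are symmetric, for any $a, b \in VC$ there is an even path $Q_{ab}$
    from $a$ to $b$ along $C$ or its reverse (a single node if $a = b$).
    Take a path or a cycle of $G/C$ through the complex node~$z$. Its arcs entering and leaving $z$ come from
    arcs of $G$ entering some $a \in VC$ and leaving some $b \in VC$; if an arc is absent, choose that node arbitrarily.
    Substituting $Q_{ab}$ for $z$ gives a path or a cycle of $G$ of the same parity.

    In particular, each odd cycle of $G/C$ is the image of an odd cycle of $G$, so its arcs are symmetric.
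    To lift an even factor, make this substitution in the component containing~$z$.
    The nodes of $C$ outside $Q_{ab}$ are consecutive on $C$ and even in number; cover them by cycles of length~2.
    The numbers of nodes and of arcs both grow by $\abs{VC} - 1$.
\end{proof}

\section{A Simpler Algorithm}
\label{sec:algorithm}

\subsection{Augmentations}

Starting from $M = \emptyset$, we repeatedly call $\textsc{Augment}(G,M)$ (Algorithm~\ref{algo:augment}).
It performs a series of pushes on working copies of $G$ and $M$, and returns either a larger even factor
of the input digraph or, if $M$ is maximum, $\nul$.

\begin{mydefinition}
    A call starts at time~$1$, and each push advances the time by one.
    The \emph{stamp} $t(x)$ of a node $x$ of the current digraph is the last time, up to and including
    the present, at which $x$ was exposed. If there is no such time, $t(x) := 0$; also $t(\nul) := 0$.
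    Nodes with positive stamps are \emph{visited}.
\end{mydefinition}
A complex node is exposed when it is created, so it is always visited.
For each node $v$ we store a pointer $r(v)$, the \emph{rival} of its holder, subject to one invariant:
\begin{numitem}
\label{eq:inv}
    if $v$ has a visited in-neighbor then $r(v)$ is an in-neighbor of $v$ with $t(r(v)) > t(h(v))$;
    otherwise $r(v) = \nul$.
\end{numitem}
In the forest described in Section~\ref{sec:intro}, $r(v)$ is the parent of~$h(v)$.
To \emph{scan} a node $x$ is to set $r(v) := x$ for all arcs $(x,v)$.

\begin{algorithm}[t!]
    \caption{$\textsc{Augment}(G,M)$}
    \label{algo:augment}
    \begin{algorithmic}[1]
        \STATE Set $r(v) \assign \nul$ for all nodes $v$, then scan all exposed nodes \label{line:init}
        \WHILE{some node $v_0$ has $r(v_0) \ne \nul$ and $t(h(v_0)) = 0$}
            \STATE Trace the arcs $(u_0,v_0), \ldots, (u_k,v_k)$ by rule~(\ref{eq:trace})
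            \FOR{$i = k, k - 1, \ldots, 0$}
                \STATE Push $(u_i,v_i)$
                \IF{the push was a breakthrough}
                    \RETURN $M$, lifted to the input digraph by Lemma~\ref{lm:lift}
                \ELSIF{it was an exchange, exposing a node $w$}
                    \STATE $r(v_i) \assign w$; if $i = 0$, also scan $w$ \label{line:exchange}
                \ELSE[it was a contraction, creating a node $z$]
                    \STATE Scan $z$
                    \STATE $r(z) \assign$ a visited in-neighbor of $z$ with the largest stamp ($\nul$ if none) \label{line:repair}
                    \STATE Leave the \textbf{for} loop
                \ENDIF
            \ENDFOR
        \ENDWHILE
        \RETURN $\nul$
    \end{algorithmic}
\end{algorithm}

A pass of the \textbf{while} loop is called a \emph{phase}. It picks a node $v_0$ that has
a visited in-neighbor but no visited holder and follows the pointers back to an exposed node:
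\begin{numitem}
\label{eq:trace}
    for $i = 0, 1, \ldots$ put $u_i := r(v_i)$; if $u_i$ is exposed, put $k := i$ and stop;
    otherwise let $v_{i+1}$ be the node held by~$u_i$.
\end{numitem}
If $u_i$ is visited then $v_{i+1}$ has a visited in-neighbor, so by~(\ref{eq:inv})
the node $u_{i+1}$ exists and $t(u_{i+1}) > t(u_i)$. Thus
\[
    0 = t(h(v_0)) < t(u_0) < t(u_1) < \cdots,
\]
and the process stops with $k < n$. The nodes $v_0, \ldots, v_k$ are distinct, since the values $t(h(v_i))$ are.

The traced arcs are pushed in reverse order. This is legal because $u_k$ is exposed and,
for $i \ge 1$, an exchange at $(u_i,v_i)$ exposes the (already visited) node~$u_{i-1}$.
If all the pushes are exchanges, the last one exposes the former holder of $v_0$, which was unvisited. Hence
\begin{numitem}
\label{eq:progress}
    each phase ends with a breakthrough, a contraction, or the first visit to a node of the input digraph.
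\end{numitem}

Invariant~(\ref{eq:inv}) is verified in Appendix~\ref{sec:correctness}.
After a breakthrough, Lemma~\ref{lm:lift} yields an even factor with one more arc than the given one.
It remains to consider the other exit.

\begin{lemma}
\label{lm:maximum}
    If \textsc{Augment} returns $\nul$ then the even factor passed to it is maximum.
\end{lemma}
\begin{proof}
    The deficiency has one value $d$ throughout the call. In the final digraph, let $X$ be the set of visited nodes
    and $Y$ the set of nodes whose holders lie in~$X$. All $d$ exposed nodes are in $X$, so $\abs{Y} = \abs{X} - d$.
    By~(\ref{eq:inv}) and the stopping rule, every arc with tail in $X$ has its head in~$Y$.

    Write $\hat v$ and $\hat X$ for the pre-images of $v$ and $X$ in the input digraph.
    Let $N$ be any even factor there, and count its arcs with tails in~$\hat X$.
    For each $v$, at most $\abs{\hat v}$ of them have heads in~$\hat v$. If $v \notin Y$, these arcs also have their tails
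    in $\hat v$, so there are at most $\abs{\hat v} - 1$ of them by Claim~\ref{cl:odd}.
    Since $X$ contains all complex nodes, the total is at most
    \[
        \abs{Y} + \sum_v \bigl( \abs{\hat v} - 1 \bigr) = \abs{Y} + |\hat X| - \abs{X} = |\hat X| - d.
    \]
    So $N$ leaves at least $d$ nodes exposed.
\end{proof}

\subsection{Complexity}

We store the digraph as an adjacency matrix and $M$ by predecessor and successor pointers.
The stamp of an exposed node is the current time, so a stamp need only be recorded when
its node ceases to be exposed.

Consider one call of \textsc{Augment}. It makes at most $n/2$ contractions, and the contracted cycles
have at most $3n/2$ nodes in total. Contracting $C$ takes $O(n \abs{VC})$ time: the complex node receives a new row
and column, the unions of those of~$VC$. The old rows and columns are retained,
so each lifting takes $O(n)$ time. All this amounts to $O(n^2)$.

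By~(\ref{eq:progress}) there are at most $3n/2 + 1$ phases. In a phase, it takes $O(n)$ time to choose $v_0$,
trace the arcs, scan at most one node, and execute line~\ref{line:repair}.
The phase makes at most $n$ pushes, and deciding which operation each of them performs
takes $O(n \log n)$ time in total (Appendix~\ref{sec:checks}).
With $O(n^2)$ time for initialization, a call takes $O(n^2 \log n)$ time.
An even factor has at most $n$ arcs, so at most $n + 1$ calls are made, and Theorem~\ref{th:main} follows.

\appendix

\bigskip
\noindent{\bf \Large Appendix}

\section{Correctness}
\label{sec:correctness}

Section~\ref{sec:algorithm} relied on the following statement.

\begin{lemma}
\label{lm:invariant}
    Property~(\ref{eq:inv}) holds after each execution of
    lines~\ref{line:init}, \ref{line:exchange}, and~\ref{line:repair}.
\end{lemma}

The only real question is whether line~\ref{line:repair} finds a large enough stamp.
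The answer does not depend on how the pushes were chosen.

\begin{lemma}
\label{lm:recent}
    After any series of exchanges and contractions, if a node $v$ has a visited holder $w$
    then $v$ has an in-neighbor $y$ with $t(y) > t(w)$.
\end{lemma}
\begin{proof}
    Put $s := t(w)$. Let $G_s$ and $M_s$ be the digraph and the even factor at time $s$,
    and let $Z$ be the pre-image of $v$ in~$G_s$.

    If a node has no holder, then neither has its image after an exchange or a contraction.
    (On a contracted cycle only the head of the pushed arc can lack a holder, and then the complex node lacks one too.)
    As $v$ has a holder now, every node of $Z$ is entered by an arc of~$M_s$.
    Since $\abs{Z}$ is odd, Claim~\ref{cl:odd} shows that one of these arcs has its tail $x$ outside~$Z$.
    The current image $y$ of $x$ is an in-neighbor of~$v$.

    Suppose $t(y) \le s$. Complex nodes are exposed when created, so $y$ already existed at time~$s$.
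    That is, $y = x$, and this node has been neither contracted nor exposed since.
    It has therefore kept its leaving arc, which now enters~$v$. Hence $x = h(v) = w$.
    This is impossible, because at time $s$ the node $w$ was exposed and $x$ was not.
\end{proof}

\begin{proofof}{Lemma~\ref{lm:invariant}}
    We use induction on time. A holder is not exposed, which has two consequences.
    First, any exposed in-neighbor of $v$ is a valid value of~$r(v)$.
    Second, a valid rival of $v$ that survives a push remains valid if $v$ keeps its holder,
    since $t(h(v))$ is unchanged and stamps never decrease.

    Initially the visited nodes are the exposed ones, and line~\ref{line:init} scans them all.

    An exchange alters the holder of $v_i$ only, and $v_i$ receives the exposed in-neighbor $w$ as its rival.
    The only node that can become visited is~$w$. This happens only for $i = 0$, and then $w$ is scanned.

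    After a contraction the only newly visited node is $z$, which is exposed and is scanned.
    A node $v \ne z$ with no arc from $z$ keeps its in-neighbors, its holder, and its pointer.
    This leaves $z$ itself. If it has no visited in-neighbor, $r(z) = \nul$ is correct.
    Otherwise $t(r(z)) > t(h(z))$: this is trivial when $t(h(z)) = 0$,
    and follows from Lemma~\ref{lm:recent} when $t(h(z)) > 0$.
\end{proofof}

\section{Feasibility Checks}
\label{sec:checks}

To push $(u,v)$ we must decide whether $v$ lies on the path of $M$ ending in $u$, at an even distance from~$u$.
As in~\cite{bab-10}, we use balanced trees. With parent pointers and subtree sizes, they maintain
disjoint sequences of $n$ items under the following operations, in $O(\log n)$ time each:
split a sequence before a given item; concatenate two sequences; report the sequence containing
a given item and its position there (see \cite[Ch.~4]{tar-83} and \cite[Sect.~14.1]{CLRS-01}).

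At the start of a phase, spend $O(n \log n)$ time to store each component of $M$ as the sequence of its nodes,
starting a cycle anywhere. The check then asks whether $u$ and $v$ lie in one sequence at positions of equal parity.
Contractions and breakthroughs end the phase, so only exchanges require updates.
To delete $(w,v)$, split before $v$; if the component was a cycle (its first node had a holder),
rejoin the two parts in the opposite order. To insert $(u,v)$, append the sequence of $v$ to that of $u$,
unless they coincide. Each push thus costs $O(\log n)$ time.

\end{document}
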